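\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Co}{\mathscr{C}}
\newcommand{\tC}{\tilde{\mathscr{C}}}
\newcommand{\tk}{\tilde{k}}
\newcommand{\Capa}{\mathsf{C}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bias}{\operatorname{bias}}

\begin{document}
\title{The Asymptotic Capacity of Private Polynomial Computation for Noncolluding Coded Databases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In private polynomial computation (PPC), a user evaluates a polynomial of degree at most $g$ on $f$ messages that are stored in $n$ noncolluding databases with an $[n,k]$ linear code $\Co$. No database may learn which polynomial is evaluated. For $g>1$ the known converse never falls below the retrieval capacity $1-k/n$, far above the known rates. We determine the capacity as $f\to\infty$ for every maximum distance separable (MDS) code and every transitive code, over every finite field and for every degree. For a transitive code it is $1-\dim(\Co^{\star g})/n$, where $\Co^{\star g}$ is the $g$-fold star-product of $\Co$. For an MDS code it is the largest value of this expression over all punctured codes. The converse holds for every linear code, every choice of generator matrices, and arbitrary nonlinear answers. It is proved by running the protocol along all lines of a product code. The matching scheme rotates the systematic positions from row to row. In particular, a typical MDS code over a large field has zero asymptotic capacity unless $n>\binom{k+g-1}{g}$, while a Reed-Solomon code needs only $n>g(k-1)+1$. Finally, we determine for every linear code the asymptotic capacity of privately computing arbitrary functions.
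\end{abstract}

\section{Introduction}

Private information retrieval (PIR), introduced by Chor \emph{et al.} \cite{Chor}, lets a user fetch one of $f$ messages from $n$ databases without telling any single database which one. Its capacity is the largest ratio of desired to downloaded symbols. It was found in \cite{SJ17} for replicated databases and in \cite{BU} for databases coded with an $[n,k]$ maximum distance separable (MDS) code, where it tends to $1-k/n$ as $f\to\infty$. The same rates are achievable for many non-MDS codes, among them cyclic and Reed-Muller (RM) codes \cite{Kumar}. Star-product schemes \cite{FGHK,FHtrans} also handle colluding databases; see \cite{SunZhang} for recent work on that case.

In private computation the user wants a function of the messages. Linear functions cost no more than retrieval. This was shown in \cite{SJ19} for replicated databases (see also \cite{MM}), and by Obead, Lin, Rosnes, and Kliewer \cite{OLRK} for a large class of storage codes. For private polynomial computation (PPC) of degree $g>1$, the known schemes decode in the $g$-fold star-product of the storage code. For a Reed-Solomon (RS) code this has dimension $\tk=\min\{g(k-1)+1,n\}$. Karpuk \cite{Karpuk} achieved the rate $\min\{n-\tk,k\}/n$ with systematic encoding, Raviv and Karpuk \cite{RK} achieved $(k/\tk)(1-\tk/n)$ with Lagrange encoding, and both were improved in \cite{OLRK}. Zhu \emph{et al.} \cite{Zhu} then reached $1-\tk/n$ for RS codes by changing the generator matrix from row to row. The converse of \cite[Thm.~2]{OLRK}, however, never falls below $1-k/n$. It leaves open whether the degree has any cost at all.

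Limits on computing with coded data have also been studied without function privacy. Barkol \emph{et al.} \cite{BIW} determined when multiplicative secret sharing exists, Fosli \emph{et al.} \cite{Fosli} bounded the download rate of linear homomorphic secret sharing, and Blackwell and Wootters \cite{BW} bounded the bandwidth of quadratic functions on RS codes of dimension two. In additive combinatorics, linear independence of the $g$-th powers of linear forms is the true complexity criterion of Gowers and Wolf \cite{GW10}, which Manners \cite{Manners} proved with polynomial bounds over prime fields. Our key lemma is an entropic statement under the same hypothesis. It holds over every finite field, and its proof does not use these results.

In this work we show that the star-product governs the capacity of PPC itself. Let $\Co$ be the storage code, let $\tC=\Co^{\star g}$, and put
\begin{equation}\label{eq:delta}
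 \delta\triangleq\min_{\emptyset\ne J\subseteq[n]}\frac{\dim \tC|_J}{|J|}.
\end{equation}
All limits below are taken as $f\to\infty$, for candidate sets that contain many polynomials of high rank, such as the set of all polynomials of degree at most $g$. Our contributions are the following.
\begin{itemize}
\item For every linear code, the asymptotic PPC capacity is at most $1-\delta$ (Theorem~\ref{thm:converse}). No structure is assumed for the queries or answers. The usual converse arguments rely on the independence of the contents of $k$ databases. Here we must show that up to $\dim\tC$ databases, whose contents may determine all messages many times over, give the user almost no information about the desired values.

\item The asymptotic capacity equals $1-\delta$ for every MDS code and every transitive code (Theorem~\ref{thm:capacity}). For transitive codes, such as cyclic and RM codes, and for RS codes, this is $1-\dim(\tC)/n$. As in \cite{Zhu}, the scheme lets the generator matrix depend on the row. In two cases a single generator matrix suffices (Theorem~\ref{thm:single}). It follows that the scheme of \cite{Zhu} without collusion is asymptotically optimal, as are the systematic schemes of \cite{Karpuk,OLRK} when $n\le\tk+k$.

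\item For every linear code, we determine the asymptotic capacity when all functions are candidates (Theorem~\ref{thm:arbitrary}). It is zero unless the repeated coordinates of the code contain an information set.
\end{itemize}

Section~\ref{sec:prelim} gives the model and background. Section~\ref{sec:converse} proves the converse, and Section~\ref{sec:scheme} gives the matching schemes. Section~\ref{sec:arbitrary} treats arbitrary functions. Numerical results and conclusions follow in Sections~\ref{sec:num} and~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $[a]=\{1,\dots,a\}$ and $[0:a]=\{0\}\cup[a]$. Entropies are in $q$-ary units. Throughout, $\Co$ is an $[n,k]$ linear code over $\F_q$ with no identically zero coordinate, and $\Co|_J$ is its restriction to $J\subseteq[n]$. A \emph{form} on a vector space is a linear functional, and $\pi_j$ is the form on $\Co$ given by the $j$-th coordinate. A form is applied to an array of vectors entry by entry.

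\subsection{Problem Statement and System Model}
There are $f$ independent messages, each a uniformly random $\beta\times k$ matrix over $\F_q$, and $L=\beta k$. Row $i$ of every message is encoded with a generator matrix $G_i$ of $\Co$. Let $\bC_i\in\Co^f$ collect the $f$ codewords of row $i$. The array $\bC=(\bC_1,\dots,\bC_\beta)$ is uniform on $\Co^{f\times\beta}$, and database $j$ stores $\pi_j(\bC)$. The matrix $G_i$ determines $k$ linearly independent forms $\gamma_{i,1},\dots,\gamma_{i,k}$ on $\Co$ that read the message symbols off a codeword.

The user picks $\phi$ from a public set $\Phi$ of candidate functions $\F_q^f\to\F_q$ and wants the $L$ symbols
\[
 X^{\phi}=\bigl(\phi(\gamma_{i,h}(\bC_i))\bigr)_{i\in[\beta],\,h\in[k]}.
\]
A protocol assigns to each $\phi$ a distribution of queries $Q=(Q_1,\dots,Q_n)$, with finite range and independent of $\bC$. Database $j$ returns $A_j$, a fixed but otherwise arbitrary function of $Q_j$ and $\pi_j(\bC)$. We require
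\begin{align*}
 \text{[Privacy]}\quad &\text{for each $j$, the distribution of $Q_j$ does not depend on $\phi$},\\
 \text{[Recovery]}\quad &H(X^\phi\mid A_1,\dots,A_n,Q)=0\ \text{ for each }\phi\in\Phi.
\end{align*}
By privacy, $D_j\triangleq H(A_j\mid Q_j)$ does not depend on $\phi$. The download cost is $D=\sum_jD_j$.

\begin{definition}[Rate and capacity]
The rate of a protocol is $L/D$. The capacity $\Capa(\Phi)$ of the code $\Co$ is the supremum of the rate over $\beta$, the generator matrices $G_1,\dots,G_\beta$, and all protocols. The capacity $\Capa^G(\Phi)\le\Capa(\Phi)$ is the same supremum with $G_1=\dots=G_\beta=G$.
\end{definition}

The model of \cite{OLRK} corresponds to $\Capa^G$. The rate used there carries an extra factor, the smallest entropy of a candidate function. This factor does not depend on the protocol, so we omit it, as in \cite{Karpuk,RK}. Measuring the download by $H(A_j)$ or by the length of $A_j$ changes none of our results, since these are at least $D_j$ and our schemes have answers of fixed length.

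\subsection{Background}
The code $\tC=\Co^{\star g}$ is spanned by the coordinatewise products $c_1\star\dots\star c_g$ of $g$ codewords, and $\tk=\dim\tC$. For a form $\lambda$, let $\lambda^{\otimes g}(u_1,\dots,u_g)=\lambda(u_1)\cdots\lambda(u_g)$.

\begin{definition}
Forms $\lambda_1,\dots,\lambda_N$ on a space $\cV$ are \emph{$g$-independent} if $\lambda_1^{\otimes g},\dots,\lambda_N^{\otimes g}$ are linearly independent. A set $S\subseteq[n]$ is $g$-independent if the forms $\pi_j$, $j\in S$, are.
\end{definition}

Such forms are nonzero and pairwise nonproportional, and there are at most $(\dim\cV)^g$ of them.

\begin{lemma}\label{lem:basic}
The following statements hold.
\begin{enumerate}
\item The largest $g$-independent subset of $J$ has size $\dim\tC|_J$.
\item Linearly independent forms are $g$-independent. So are $N\le g+1$ nonzero, pairwise nonproportional forms.
\item If $\gamma^{\otimes g}=\sum_rc_r\lambda_r^{\otimes g}$, then $\phi(\gamma(\mathbf z))=\sum_rc_r\phi(\lambda_r(\mathbf z))$ for all $\mathbf z\in\cV^f$ and all homogeneous polynomials $\phi$ of degree $g$.
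\item If $\lambda_0,\dots,\lambda_s$ are $g$-independent on $\cV$, then the forms $\lambda_{\mathbf j}=\lambda_{j_1}\otimes\dots\otimes\lambda_{j_t}$, $\mathbf j\in[0:s]^t$, are $g$-independent on $\cV^{\otimes t}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) The code $\tC|_J$ is the image of the linear map on $\Co^{\otimes g}$ with components $\pi_j^{\otimes g}$, $j\in J$.
2) In both cases, for each $r$ there are vectors $u_1,\dots,u_g$ outside the kernel of $\lambda_r$ such that every other form vanishes on one of them. Evaluating a linear relation at $(u_1,\dots,u_g)$ shows that its $r$-th coefficient is zero.
3) For a monomial this is the hypothesis evaluated at $g$ entries of $\mathbf z$.
4) After reordering tensor factors, $\lambda_{\mathbf j}^{\otimes g}=\lambda_{j_1}^{\otimes g}\otimes\dots\otimes\lambda_{j_t}^{\otimes g}$. Tensor products of linearly independent families are linearly independent.
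\end{IEEEproof}

A converse that depends on the degree needs an assumption on the candidates. For example, a monomial of degree $g$ can be computed by privately retrieving $g$ messages. We use the analytic rank of \cite{GW11}. Fix a nontrivial additive character $\chi$ of $\F_q$, and let $\Delta_yP(z)=P(z+y)-P(z)$. If $\phi$ has degree at most $g$, then
\[
 \nabla\phi(y_1,\dots,y_g)\triangleq\Delta_{y_1}\cdots\Delta_{y_g}\phi(z)
\]
is a polynomial of degree at most $g$ that vanishes when any $y_a$ is set to zero. Hence it is $\F_q$-multilinear in $y_1,\dots,y_g$ and does not involve $z$. Put $\bias(\phi)=\E\,\chi(\nabla\phi(y_1,\dots,y_g))$, with uniform $y_1,\dots,y_g\in\F_q^f$. This is the probability that the linear map $\nabla\phi(y_1,\dots,y_{g-1},\cdot)$ is zero.

\begin{definition}\label{def:rich}
Homogeneous polynomials $\phi_1,\dots,\phi_t$ of degree $g$ have \emph{joint rank at least $a$} if each nontrivial linear combination of them has bias at most $q^{-a}$. A sequence $(\Phi_f)$ of candidate sets is \emph{$g$-rich} if, for all $t$ and $a$ and all sufficiently large $f$, the set $\Phi_f$ contains $t$ such polynomials.
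\end{definition}

\begin{example}\label{ex:gip}
Consider the generalized inner products $\phi_v=\sum_{u=1}^N z_{v,u,1}\cdots z_{v,u,g}$, $v\in[t]$, on disjoint variables. For a single term, $\nabla$ is the permanent of a $g\times g$ matrix. A coefficient of its last argument is a nonzero multilinear polynomial in the other $g-1$ arguments, and so is nonzero with probability at least $(1-1/q)^{g-1}\ge2^{1-g}$. The bias is multiplicative over disjoint variables. Thus every nontrivial combination has bias at most $\exp(-2^{1-g}N)$, and the joint rank is at least $a$ when $N\ge2^{g-1}a\ln q$. This needs $f\ge tgN$ variables. In particular, the sets of all polynomials of degree at most $g$ form a $g$-rich sequence.
\end{example}

\subsection{MDS-PIR Capacity-Achieving Codes}
The MDS-PIR capacity-achieving codes of \cite{Kumar,OLRK} are those with a list of information sets that covers all coordinates equally often. For brevity we call them \emph{balanced}. MDS codes are balanced. So are transitive codes, i.e., codes whose permutation automorphism group is transitive on $[n]$: take all images of one information set. If $\Co$ is transitive, then so is $\tC$.

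\begin{lemma}\label{lem:cover}
There is a finite list of $g$-independent sets such that each $j\in[n]$ lies in exactly a fraction $\delta$ of them. If $J$ attains the minimum in \eqref{eq:delta}, each of these sets meets $J$ in an information set of $\tC|_J$. If $\tC$ is balanced, then $\delta=\tk/n$.
\end{lemma}
\begin{IEEEproof}
By Edmonds' theorem \cite{Edmonds}, the convex hull of the indicator vectors of the independent sets of a matroid is the set of $x\ge0$ with $\sum_{j\in J}x_j\le\operatorname{rank}(J)$ for all $J$. For the matroid of $\tC$, it contains the rational point $(\delta,\dots,\delta)$. This point is therefore a rational convex combination, which gives the list. The sets meet a minimizer $J$ in at most $\dim\tC|_J=\delta|J|$ elements, with equality on average, and hence with equality always. Finally, a list that shows $\tC$ to be balanced meets any $J$ in $\tk|J|/n$ elements on average. So $\dim\tC|_J\ge\tk|J|/n$, with equality for $J=[n]$.
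\end{IEEEproof}

\section{Converse Bound}\label{sec:converse}

\begin{theorem}\label{thm:converse}
Let $\Co$ be any $[n,k]$ linear code over $\F_q$, and let $t>k^{3g}$. Suppose that $\Phi$ contains homogeneous polynomials $\phi_1,\dots,\phi_t$ of degree $g$ with joint rank at least $2^gt^2k^{gt}$. Then
\[
 \Capa(\Phi)\le\frac{1-\delta+k^{3g}/t}{1-k^{3g}/t}.
\]
Hence $\limsup_{f\to\infty}\Capa(\Phi_f)\le1-\delta$ for every $g$-rich sequence. If $\Phi_f$ contains all polynomials of degree at most $g$, then $\Capa(\Phi_f)\le1-\delta+O(1/\log f)$ for fixed $q,k,g$.
\end{theorem}

The bound is uniform in $\beta$. This is essential, because the message length may be arbitrarily large compared with $f$. We begin with a standard equidistribution estimate, proved in the Appendix.

\begin{lemma}\label{lem:uniform}
Let $\lambda_1,\dots,\lambda_N$ be $g$-independent forms on a finite-dimensional space $\cV$, and let $\bZ$ be uniform on $\cV^f$. If $\phi_1,\dots,\phi_t$ have joint rank at least $2^{g-1}tN$, then
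\[
 H\bigl((\phi_v(\lambda_r(\bZ)))_{v\in[t],\,r\in[N]}\bigr)\ge tN-1.
\]
\end{lemma}

For the rest of this section, $\phi_1,\dots,\phi_t$ are as in Theorem~\ref{thm:converse}.

\subsection{A Product Code Argument}
The next lemma is the main step. It says that short messages about $s$ linear views of the data reveal little about a further view, provided that all the views are $g$-independent. We apply the message functions along every axis-parallel line of a $t$-dimensional product code. There are $ts^{t-1}$ lines, and each carries fresh values of the polynomials. But there are only $s^t$ points at which a message is produced.

\begin{lemma}\label{lem:product}
Let $\lambda_0,\lambda_1,\dots,\lambda_s$ be $g$-independent forms on $\Co$. For $j\in[s]$, let $B_j=F_j(\lambda_j(\bC))$, where $F_j$ is any function. Let $Y=(\phi_v(\lambda_0(\bC_i)))_{v\in[t],\,i\in[\beta]}$. Then
\[
 H(Y\mid B_1,\dots,B_s)\ge(t-1)\beta-\frac st\sum_{j=1}^sH(B_j).
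\]
\end{lemma}
\begin{IEEEproof}
For $s=0$, apply Lemma~\ref{lem:uniform} to each of the $\beta$ independent rows. Let $s\ge1$, and let $\bZ=(\bZ_1,\dots,\bZ_\beta)$ be uniform on $(\Co^{\otimes t})^{f\times\beta}$. Define $\lambda_{\mathbf j}$ as in Lemma~\ref{lem:basic}, and put
\[
 B_{\mathbf j,j}=F_j(\lambda_{\mathbf j}(\bZ)),\qquad \mathbf j\in[s]^t,\ j\in[s].
\]
Both $\lambda_{\mathbf j}(\bZ)$ and $\lambda_j(\bC)$ are uniform on $\F_q^{f\times\beta}$, so $B_{\mathbf j,j}$ is distributed as $B_j$. The collection $\mathbf B$ of all these variables therefore satisfies
\begin{equation}\label{eq:points}
 H(\mathbf B)\le s^t\sum_{j=1}^sH(B_j).
\end{equation}

A \emph{line} $\ell$ consists of a direction $a\in[t]$ and indices $j_c\in[s]$ for all $c\in[t]\setminus\{a\}$. There are $N=ts^{t-1}$ lines. For $j\in[0:s]$, let $\ell(j)\in[0:s]^t$ be the tuple obtained by putting $j$ in position $a$. Define the linear map $P_\ell\colon\Co^{\otimes t}\to\Co$ by
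\[
 P_\ell(u_1\otimes\dots\otimes u_t)=\Bigl(\prod_{c\ne a}\lambda_{j_c}(u_c)\Bigr)u_a.
\]
It is onto, so $P_\ell(\bZ)$ is distributed as $\bC$. Moreover, $\lambda_j\circ P_\ell=\lambda_{\ell(j)}$. With $Y_\ell=(\phi_v(\lambda_{\ell(0)}(\bZ_i)))_{v,i}$, it follows that $(Y_\ell,B_{\ell(1),1},\dots,B_{\ell(s),s})$ is distributed as $(Y,B_1,\dots,B_s)$. Thus
\begin{equation}\label{eq:line}
 H(Y_\ell\mid\mathbf B)\le H(Y\mid B_1,\dots,B_s).
\end{equation}

The tuple $\ell(0)$ has exactly one zero entry, so it determines $\ell$. By Lemma~\ref{lem:basic}, the $N$ forms $\lambda_{\ell(0)}$ are $g$-independent. Since $s<k^g$, we have $2^{g-1}tN\le2^gt^2k^{gt}$, and Lemma~\ref{lem:uniform} applies to each row $\bZ_i$. Together with \eqref{eq:points} and \eqref{eq:line}, this gives
\begin{align*}
 \beta(tN-1)&\le H\bigl((Y_\ell)_\ell\bigr)\le H(\mathbf B)+\sum_\ell H(Y_\ell\mid\mathbf B)\\
 &\le s^t\sum_{j=1}^sH(B_j)+N\,H(Y\mid B_1,\dots,B_s).
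\end{align*}
Dividing by $N$ completes the proof.
\end{IEEEproof}

\subsection{General Converse}
Privacy lets us hold one database's query fixed while the desired function varies. Its single answer then cannot help with many functions at once, a counting principle familiar from simultaneous-message lower bounds \cite{BGKL}. Lemma~\ref{lem:product} handles the other databases.

Call databases $j$ and $j'$ \emph{copies} if $\pi_j$ and $\pi_{j'}$ are proportional. Theorem~\ref{thm:converse} needs only the case $T=\emptyset$ of the next lemma. The general case is used in Section~\ref{sec:arbitrary}.

\begin{lemma}\label{lem:cut}
Let $S\subseteq[n]$ be $g$-independent, let $T\subseteq S$, and let $U$ consist of $S$ and all copies of databases in $T$. Every protocol for $\Phi$ satisfies
\begin{equation}\label{eq:cut}
 \sum_{j\notin U}D_j\ge\beta\,(k-\dim\Co|_T)-\frac{k^{3g}(\beta+D)}{t}.
\end{equation}
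\end{lemma}
\begin{IEEEproof}
Relabel the databases so that $S=[|S|]$. Put $\lambda_j=\pi_j$ for $j\in S$, and extend these forms to a maximal $g$-independent family $\lambda_1,\dots,\lambda_b$ on $\Co$. Then $b\le k^g$, and for every form $\gamma$ the tensor $\gamma^{\otimes g}$ lies in the span of the $\lambda_r^{\otimes g}$. Each database in $U$ stores a nonzero multiple of $\lambda_r(\bC)$ for exactly one $r$, and we say that it is \emph{attached} to $r$. If $r\notin T$, then no database of $U$ is attached to $r$, except for database $r$ itself when $r\in S$.

Write $Q^{(v)}$, $A^{(v)}$, and $X^{(v)}$ for the queries, answers, and desired values when $\phi=\phi_v$. Let
\[
 Y_{v,r}=\bigl(\phi_v(\lambda_r(\bC_i))\bigr)_{i\in[\beta]},\qquad Y_v=(Y_{v,r})_{r\in[b]},
\]
and let $Y_{v,-r}$ be $Y_v$ with $Y_{v,r}$ removed.

\emph{Step 1: one form at a time.} Fix $r\in[b]\setminus T$. Generate $\cQ=(Q^{(1)},\dots,Q^{(t)})$ independently of $\bC$, with the correct distribution for each $Q^{(v)}$. If $r\in S$, do this so that $Q_r^{(1)}=\dots=Q_r^{(t)}$. This is possible by privacy: draw the common query first, and then each $Q^{(v)}$ from its conditional distribution. Let $A^*$ be the common answer of database $r$ if $r\in S$, and a constant otherwise. Then $H(A^*\mid\cQ)\le D$.

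For $r'\in[b]\setminus\{r\}$, let $B_{r'}$ consist of $Y_{1,r'},\dots,Y_{t,r'}$ and the $t$ answers of every database of $U$ attached to $r'$. Let $B=(B_{r'})_{r'\ne r}$. We have
\[
 \sum_{r'\ne r}H(B_{r'}\mid\cQ)\le t\bigl((b-1)\beta+D\bigr).
\]
Given the value of $\cQ$, the array $\bC$ is uniform and $B_{r'}$ is a function of $\lambda_{r'}(\bC)$. Apply Lemma~\ref{lem:product} with $s=b-1$ and with $\lambda_r$ in the role of $\lambda_0$, and average over $\cQ$. Conditioning further on $A^*$ lowers the entropy by at most $D$, so
\begin{align*}
 H(Y_{1,r},\dots,Y_{t,r}\mid B,A^*,\cQ)&\ge(t-1)\beta-(b-1)\bigl((b-1)\beta+D\bigr)-D\\
 &\ge t\beta-b^2(\beta+D).
\end{align*}
For every $v$, the conditioning variables include $Y_{v,-r}$, $A_U^{(v)}$, and $Q^{(v)}$. Hence
\begin{equation}\label{eq:one}
 \sum_{v=1}^tH\bigl(Y_{v,r}\mid Y_{v,-r},A_U^{(v)},Q^{(v)}\bigr)\ge t\beta-b^2(\beta+D).
\end{equation}
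Each term of \eqref{eq:one} involves only one $v$, so it does not depend on how the queries for different $v$ were coupled.

\emph{Step 2: all forms together.} Let $Y_{v,T}=(Y_{v,r})_{r\in T}$. By the chain rule, and since conditioning reduces entropy,
\[
 h_v\triangleq H\bigl(Y_v\mid Y_{v,T},A_U^{(v)},Q^{(v)}\bigr)\ge\sum_{r\in[b]\setminus T}H\bigl(Y_{v,r}\mid Y_{v,-r},A_U^{(v)},Q^{(v)}\bigr).
\]
Summing over $v$ and using \eqref{eq:one} and $b\le k^g$, we obtain
\begin{equation}\label{eq:all}
 \sum_{v=1}^th_v\ge t\beta(b-|T|)-k^{3g}(\beta+D).
\end{equation}

\emph{Step 3: recovery.} We have
\[
 h_v\le H\bigl(X^{(v)}\mid A_U^{(v)},Q^{(v)}\bigr)+H\bigl(Y_v\mid X^{(v)},Y_{v,T}\bigr).
\]
By the recovery condition, the first term is at most $\sum_{j\notin U}D_j$. For the second, let $\Co_0$ be the common kernel of the $\lambda_r$, $r\in T$. It has dimension $k'=k-\dim\Co|_T$. In each row $i$, some $k'$ of the forms $\gamma_{i,h}$ are linearly independent on $\Co_0$. These $k'$ forms and the $\lambda_r$, $r\in T$, are together $g$-independent, as one sees by first restricting a relation to $\Co_0$. By part 3) of Lemma~\ref{lem:basic}, the pair $(X^{(v)},Y_{v,T})$ thus gives $k'+|T|$ independent linear equations in the $b$ symbols of $Y_v$ that belong to row $i$. Therefore
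\[
 h_v\le\sum_{j\notin U}D_j+\beta(b-|T|-k').
\]
Combining this with \eqref{eq:all} gives \eqref{eq:cut}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:converse}]
Take $T=\emptyset$ in \eqref{eq:cut}, and average over the sets $S$ of Lemma~\ref{lem:cover}. Each database lies outside a fraction $1-\delta$ of them. Since $\beta\le L$,
\[
 (1-\delta)D\ge L-k^{3g}(L+D)/t,
\]
which is the stated bound. For a $g$-rich sequence, $t$ can be taken arbitrarily large as $f\to\infty$. By Example~\ref{ex:gip}, the required polynomials exist in $e^{O(t)}$ variables, which gives the last claim.
\end{IEEEproof}

\begin{remark}
If the user may err with probability $P_{\mathrm e}$, Fano's inequality adds at most $1+P_{\mathrm e}L$ in Step~3. The bound $1-\delta$ therefore persists when $P_{\mathrm e}\to0$ and $L\to\infty$. It also persists if the databases share randomness, since that randomness can be appended to every query without increasing any $D_j$.
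\end{remark}

\section{Capacity-Achieving PPC Schemes}\label{sec:scheme}

In this section, $(\Phi_f)$ is a $g$-rich sequence of sets of polynomials of degree at most $g$.

\begin{theorem}\label{thm:capacity}
Suppose that $\Co$ is MDS, or that both $\Co$ and $\tC$ are balanced. Then
\[
 \lim_{f\to\infty}\Capa(\Phi_f)=1-\delta,
\]
and the rate $1-\delta$ is achievable for every $f$. In the second case, which includes all transitive codes, the limit is $1-\tk/n$.
\end{theorem}

The scheme is a star-product scheme in the sense of \cite{FGHK,Karpuk}. One round of such a scheme returns values of $\phi$ on stored symbols, and these are useful only at systematic positions. We therefore rotate the systematic positions across rows, as is done with parity in disk arrays \cite{RAID}, so that every returned value is useful.

\subsection{Query Generation}
Let $K=\F_{q^e}$ with $q^e>n$, and let $\omega_1,\dots,\omega_e$ be a basis of $K$ over $\F_q$. The space $K^k$ is not a union of $n$ hyperplanes, so the $K$-span of $\Co$ contains a word $w$ with no zero coordinate.

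A \emph{round} is specified by a set $J\subseteq[n]$, an information set $S$ of $\tC|_J$, and $e$ rows $i(j,1),\dots,i(j,e)$ for each $j\in J\setminus S$. The user draws fresh, independent, uniform polynomials $M_1,\dots,M_\beta$ of degree at most $g$ in $f$ variables over $K$. Database $j\in J$ receives the polynomials
\[
 V_{i,j}(z)=w_j^g\,M_i(z/w_j)+\sum_{h:\,i(j,h)=i}\omega_h\,\phi(z),\qquad i\in[\beta],
\]
where the sum is empty for $j\in S$. It returns $\sum_iV_{i,j}(\pi_j(\bC_i))\in K$, which counts as $e$ symbols.

\subsection{Recovery and Privacy}
The map $M(z)\mapsto w_j^gM(z/w_j)$ multiplies each coefficient by a nonzero scalar. Each database thus receives $\beta$ independent uniform polynomials, whatever $\phi$ is, and the round is private.

For recovery, consider the vector with coordinates $\sum_iw_j^gM_i(\pi_j(\bC_i)/w_j)$, $j\in[n]$. A monomial of degree $d\le g$ contributes a multiple of the star-product of $d$ stored codewords and $g-d$ copies of $w$. So this vector lies in the $K$-span of $\tC$. The answers from $S$ reveal it on $S$, and hence on $J$. Subtracting it from the other answers and expanding in the basis $(\omega_h)$, the user obtains
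\[
 \phi\bigl(\pi_j(\bC_{i(j,h)})\bigr)\qquad\text{for all }j\in J\setminus S,\ h\in[e].
\]

\subsection{Achievable PPC Rate}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:capacity}]
By Theorem~\ref{thm:converse}, we only need to achieve $1-\delta$ when $\delta<1$. There is a minimizer $J$ in \eqref{eq:delta} such that $\Co|_J$ is balanced and has dimension $k$. In the second case, take $J=[n]$ by Lemma~\ref{lem:cover}. If $\Co$ is MDS, take any minimizer. It is not $g$-independent, so $|J|>k$ by Lemma~\ref{lem:basic}, and $\Co|_J$ is MDS of dimension $k$.

Let $I_1,\dots,I_\nu\subseteq J$ be information sets of $\Co$ that cover each $j\in J$ exactly $\kappa$ times, so that $\nu k=\kappa|J|$. By Lemma~\ref{lem:cover}, there are information sets $S_1,\dots,S_{\nu'}$ of $\tC|_J$ such that each $j\in J$ is missing from exactly $\kappa'=(1-\delta)\nu'$ of them.

Take $\beta=\nu\kappa'e$, and for each $u\in[\nu]$ encode $\kappa'e$ rows systematically on $I_u$. Each database in $J$ is then systematic in $\kappa\kappa'e$ rows. Run $\kappa$ rounds with each of $S_1,\dots,S_{\nu'}$. Each database in $J$ lies outside the chosen set in $\kappa\kappa'$ rounds. Assign its systematic rows to these rounds, $e$ rows to each. The user then obtains every symbol of $X^\phi$. The total download is $\kappa\nu'e|J|=\nu\nu'ek$ symbols, while $L=\nu\kappa'ek$. The ratio is $\kappa'/\nu'=1-\delta$.
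\end{IEEEproof}

\begin{example}
Take a $[6,2]$ RS code and $g=2$, so that $\tk=3$, and we may use $e=1$ and $w=(1,\dots,1)$. Encode three rows systematically on $\{1,2\}$, $\{3,4\}$, and $\{5,6\}$. In the first round $S=\{4,5,6\}$, and databases $1,2,3$ deliver values from rows $1,1,2$. In the second round $S=\{1,2,3\}$, and databases $4,5,6$ deliver values from rows $2,3,3$. Twelve downloads give all six values. The rate $1/2$ is the asymptotic capacity.
\end{example}

\begin{corollary}\label{cor:codes}
With $x^+=\max\{x,0\}$, the limit of $\Capa(\Phi_f)$ equals
\begin{enumerate}
\item $\bigl(1-(g(k-1)+1)/n\bigr)^+$ for every $[n,k]$ RS code,
\item $2^{-m}\sum_{i>gr}\binom mi$ for the binary code $\mathrm{RM}(r,m)$,
\item $\bigl(1-\binom{k+g-1}{g}/n\bigr)^+$ for the code generated by a uniformly random $k\times n$ matrix, with probability tending to one as $q\to\infty$ for fixed $n\ge k$ and $g$.
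\end{enumerate}
\end{corollary}
\begin{IEEEproof}
In 1), $\tC$ is an RS code of dimension $\min\{g(k-1)+1,n\}$. In 2), $\Co$ is transitive and $\tC=\mathrm{RM}(\min\{gr,m\},m)$. In 3), $\tC$ is generated by the values of the $\binom{k+g-1}{g}$ monomials of degree $g$ at the columns of the random matrix. Each maximal minor of this matrix of values is a nonzero polynomial in the random entries, because the terms of the determinant are distinct monomials. The same holds for the random matrix itself. By the Schwartz--Zippel lemma, with probability tending to one both $\Co$ and $\tC$ are MDS and have the largest possible dimension.
\end{IEEEproof}

\subsection{Special Case: A Single Generator Matrix}
The converse holds in particular for $\Capa^G$. It is tight for $\Capa^G$ in the following two cases. The first uses the scheme of \cite{Karpuk}. The second combines the Lagrange queries of \cite{Zhu} with the trace technique from RS repair \cite{GuW,TYB}.

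\begin{theorem}\label{thm:single}
We have $\lim_{f\to\infty}\Capa^G(\Phi_f)=1-\tk/n$ in each of the following cases.
\begin{enumerate}
\item The code $\tC$ is MDS, $n\le\tk+k$, and $G$ is systematic.
\item The code $\Co$ is an RS code with $n>\tk=g(k-1)+1$ and $q=q_0^{\,n-\tk}$. Its evaluation points $\alpha_1,\dots,\alpha_n$ lie in $\F_{q_0}$. The matrix $G$ is the Lagrange encoding at distinct points $\theta_1,\dots,\theta_k\notin\{\alpha_1,\dots,\alpha_n\}$, each of degree $n-\tk$ over $\F_{q_0}$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
In both cases $\tC$ is MDS, so $\delta=\tk/n$, and Theorem~\ref{thm:converse} gives the upper bound. Assume $\tk<n$.

1) Run one round with $J=[n]$ for each choice of $[n]\setminus S$ as a set of $n-\tk$ systematic positions. Each systematic position is chosen the same number $\kappa$ of times. With $\beta=\kappa e$, all desired symbols are obtained at rate $1-\tk/n$.

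2) Take $\beta=1$. Let $\mathbf p(z)$ be the vector of the $f$ polynomials of degree less than $k$ whose values at the $\theta_h$ are the message symbols. Database $j$ stores $\mathbf p(\alpha_j)$. The user wants the values at the $\theta_h$ of $\psi(z)=\phi(\mathbf p(z))$, which has degree less than $\tk$.

For each $\theta=\theta_h$, the user draws a uniform polynomial $M$ of degree at most $g$ over $\F_q$ and sends $M+\phi/(\alpha_j-\theta)$ to database $j$. This query is uniform. The database evaluates it at $\mathbf p(\alpha_j)$ and returns the trace of the result to $\F_{q_0}$. Since $(\psi(z)-\psi(\theta))/(z-\theta)$ is a polynomial and $\alpha_j\in\F_{q_0}$, the answers are the values at the $\alpha_j$ of a rational function
\[
 R(z)+\sum_{\sigma\in\operatorname{Gal}(\F_q/\F_{q_0})}\frac{\sigma(\psi(\theta))}{z-\sigma(\theta)},
\]
where $R$ is a polynomial of degree less than $\tk$. Multiplying by the minimal polynomial of $\theta$ gives a polynomial of degree less than $n$. So the $n$ answers determine the function, and its residue at $\theta$ is $\psi(\theta)$. Each desired symbol costs $n$ symbols of $\F_{q_0}$, that is, $n/(n-\tk)$ symbols of $\F_q$.
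\end{IEEEproof}

Points as in 2) exist whenever $q_0\ge n+k$. Thus, for all $n,k,g$ with $n>g(k-1)+1$, there are RS codes with a single Lagrange generator matrix that attain the asymptotic capacity.

\section{Private Computation of Arbitrary Functions}\label{sec:arbitrary}

For large degrees we can treat every linear code. Let $\rho_j$ be the number of copies of database $j$, including $j$ itself. Put $c_j=\rho_j/(\rho_j-1)$, with $c_j=\infty$ if $\rho_j=1$. A \emph{set of representatives} contains one database from each class of copies.

\begin{theorem}\label{thm:arbitrary}
Let $\Co$ be any $[n,k]$ linear code whose sets of representatives are $g$-independent. This always holds if $g\ge n-1$. For every $g$-rich sequence of candidate sets, which may contain arbitrary functions,
\begin{equation}\label{eq:arb}
 \lim_{f\to\infty}\Capa(\Phi_f)=\frac{k}{\min_I\sum_{j\in I}c_j},
\end{equation}
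where $I$ ranges over the information sets of $\Co$. A single systematic generator matrix achieves this rate. In particular, \eqref{eq:arb} holds for every linear code when all functions $\F_q^f\to\F_q$ are candidates.
\end{theorem}
\begin{IEEEproof}
The claim for $g\ge n-1$ is part 2) of Lemma~\ref{lem:basic}. The last claim follows by taking $g=n$.

\emph{Achievability.} Suppose that the minimum is finite, and encode systematically on a minimizing $I$. For each $j\in I$, every copy of $j$ can rescale its contents to $\pi_j(\bC)$, so we can use the scheme of \cite{Karpuk} for replicated data. Choose $\beta$ so that the rows split into groups of $\rho_j-1$. For each group, draw independent uniform functions $M_i\colon\F_q^f\to\F_q$, one for each row. Ask one copy for $\sum_iM_i(\pi_j(\bC_i))$. Ask each other copy for the same sum, with $\phi$ added to a different one of the $M_i$. Every query is uniform, and $\rho_j$ downloads give $\rho_j-1$ desired symbols. The total download is $\beta\sum_{j\in I}c_j$.

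\emph{Converse.} Fix $t$, take $f$ large enough for Lemma~\ref{lem:cut} to apply, and put $\eta=k^{3g}(\beta+D)/t$. Let $S$ contain from each class a database with the largest $D_j$. For $j\in S$, let $x_j$ be the total download from the other copies of $j$. Lemma~\ref{lem:cut} gives
\begin{equation}\label{eq:poly}
 \sum_{j\in S\setminus T}x_j\ge\beta(k-\dim\Co|_T)-\eta\qquad\text{for all }T\subseteq S.
\end{equation}
Let $S_0=\{j\in S:\rho_j\ge2\}$, and note that $x_j=0$ outside $S_0$. If $\dim\Co|_{S_0}<k$, then $T=S_0$ gives $\eta\ge\beta$. So $D/\beta\ge t/k^{3g}-1$, and the rate tends to zero as $t\to\infty$, in agreement with \eqref{eq:arb}.

Otherwise, relabel so that $S_0=[p]$ and $c_1\le\dots\le c_p\le2$. Put $c_0=d_0=0$ and $d_j=\dim\Co|_{[j]}$, so that $d_p=k$. By the choice of $S$, the class of $j$ has total download at least $c_jx_j$. Using \eqref{eq:poly} with $T=[j-1]$,
\begin{align*}
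 D&\ge\sum_{j=1}^pc_jx_j=\sum_{j=1}^p(c_j-c_{j-1})\sum_{j'=j}^px_{j'}\\
 &\ge\beta\sum_{j=1}^p(c_j-c_{j-1})(k-d_{j-1})-2\eta
 =\beta\sum_{j=1}^pc_j(d_j-d_{j-1})-2\eta.
\end{align*}
The indices with $d_j>d_{j-1}$ form an information set, so $D\ge\beta\min_I\sum_{j\in I}c_j-2\eta$. Dividing by $\beta$ and letting $t\to\infty$ completes the proof.
\end{IEEEproof}

\begin{example}
For the code $\{(x,x,x,y,y)\}$ and any $g$, the limit in \eqref{eq:arb} is $2/(3/2+2)=4/7$, while $1-\delta=2/3$. So the hypothesis of Theorem~\ref{thm:capacity} cannot simply be dropped.
\end{example}

\section{Numerical Results}\label{sec:num}

Table~\ref{tab:num} compares the asymptotic capacity of Corollary~\ref{cor:codes} with the bounds of \cite{Karpuk,OLRK}. For the RS codes, the rate in the last column is also achieved by \cite{Zhu} over large enough fields, and the converse is the new part. The RS code and the random code with parameters $[14,5]$ are both MDS, and they have the same capacity for retrieval and for linear computation. Yet only the RS code allows quadratic polynomials to be computed privately at a positive asymptotic rate.

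\begin{table}[h]
\centering
\caption{Rates $L/D$ as $f\to\infty$. ``Random'' refers to part 3) of Corollary~\ref{cor:codes}.}
\label{tab:num}
\begin{tabular}{lccccc}
\toprule
Code & $g$ & $\tk$ & Best rate in \cite{Karpuk,OLRK} & Converse of \cite{OLRK} & Capacity\\
\midrule
RS $[20,2]$ & 2 & 3 & 0.600 & 0.900 & 0.850\\
RS $[14,5]$ & 2 & 9 & 0.357 & 0.643 & 0.357\\
RS $[14,5]$ & 4 & 14 & 0 & 0.643 & 0\\
Random $[14,5]$ & 2 & 14 & -- & 0.643 & 0\\
Random $[20,5]$ & 2 & 15 & -- & 0.750 & 0.250\\
RM $[32,6]$ & 2 & 16 & 0.188 & 0.813 & 0.500\\
RM $[32,6]$ & 3 & 26 & 0.094 & 0.813 & 0.188\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:concl}

We have determined the asymptotic PPC capacity of all MDS codes and all transitive codes, and the asymptotic capacity of every linear code for arbitrary functions. For the first two classes, the capacity at degree $g$ depends only on the $g$-fold star-product of the storage code, and no nonlinear protocol improves on a star-product scheme in the limit. Three problems are not settled here: the exact capacity for finite $f$, the asymptotic capacity of codes outside Theorems~\ref{thm:capacity} and~\ref{thm:arbitrary}, and the value of $\Capa^G$ for an arbitrary fixed generator matrix. Theorem~\ref{thm:converse} gives an upper bound in each case.

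\appendix[Proof of Lemma~\ref{lem:uniform}]

We use the usual differencing argument \cite{BNS,GW11}. Let $Y=(\phi_v(\lambda_r(\bZ)))_{v,r}$. For a nonzero array $\xi\in\F_q^{t\times N}$, put
\[
 P(\bZ)=\sum_{v,r}\xi_{v,r}\,\phi_v(\lambda_r(\bZ)).
\]
By $g$-independence, the multilinear forms $\sum_r\xi_{v,r}\lambda_r^{\otimes g}$, $v\in[t]$, are not all zero. Choose $u_1,\dots,u_g\in\cV$ such that the scalars $c_v=\sum_r\xi_{v,r}\lambda_r(u_1)\cdots\lambda_r(u_g)$ are not all zero.

For $y\in\F_q^f$ and $u\in\cV$, let $yu\in\cV^f$ be the vector whose entries are those of $y$ multiplied by $u$. For any function $F\colon\cV^f\to\F_q$ and uniform $y$, the Cauchy--Schwarz inequality gives
\[
 \bigl|\E_{\bZ}\chi(F(\bZ))\bigr|^2\le\E_{\bZ}\bigl|\E_y\chi(F(\bZ+yu))\bigr|^2=\E_y\E_{\bZ}\chi(\Delta_{yu}F(\bZ)).
\]
Applying this with $u_1,\dots,u_g$ in turn, and using Jensen's inequality between the steps, we get
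\[
 \bigl|\E\,\chi(P(\bZ))\bigr|^{2^g}\le\E\,\chi\bigl(\Delta_{y_1u_1}\cdots\Delta_{y_gu_g}P(\bZ)\bigr),
\]
where $y_1,\dots,y_g\in\F_q^f$ are independent and uniform. Since $\lambda_r(yu)=\lambda_r(u)y$ and $\nabla\phi_v$ is multilinear, the argument of $\chi$ on the right is $\sum_vc_v\nabla\phi_v(y_1,\dots,y_g)$. The right side is therefore $\bias(\sum_vc_v\phi_v)\le q^{-2^{g-1}tN}$. It follows that $|\E\,\chi(P(\bZ))|^2\le q^{-tN}$.

This bounds every nontrivial Fourier coefficient of the distribution of $Y$. By Parseval's identity,
\[
 \sum_{x}\Pr[Y=x]^2\le q^{-tN}\bigl(1+q^{tN}q^{-tN}\bigr)=2q^{-tN}.
\]
Hence $H(Y)\ge-\log_q\sum_x\Pr[Y=x]^2\ge tN-1$. \hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{Chor} B.~Chor, E.~Kushilevitz, O.~Goldreich, and M.~Sudan, ``Private information retrieval,'' \emph{J. ACM}, vol.~45, no.~6, 1998.
\bibitem{SJ17} H.~Sun and S.~A. Jafar, ``The capacity of private information retrieval,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~7, 2017.
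\bibitem{BU} K.~Banawan and S.~Ulukus, ``The capacity of private information retrieval from coded databases,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~3, 2018.
\bibitem{Kumar} S.~Kumar, H.-Y. Lin, E.~Rosnes, and A.~Graell i Amat, ``Achieving maximum distance separable private information retrieval capacity with linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~7, 2019.
\bibitem{FGHK} R.~Freij-Hollanti, O.~W. Gnilke, C.~Hollanti, and D.~A. Karpuk, ``Private information retrieval from coded databases with colluding servers,'' \emph{SIAM J. Appl. Algebra Geom.}, vol.~1, no.~1, 2017.
\bibitem{FHtrans} R.~Freij-Hollanti, O.~W. Gnilke, C.~Hollanti, A.-L. Horlemann-Trautmann, D.~Karpuk, and I.~Kubjas, ``$t$-private information retrieval schemes using transitive codes,'' arXiv:1712.02850, 2017.
\bibitem{SunZhang} R.~Sun and Y.~Zhang, ``The capacity of private information retrieval from coded storage systems with colluding, robust and Byzantine servers,'' arXiv:2610.37412, 2026.
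\bibitem{SJ19} H.~Sun and S.~A. Jafar, ``The capacity of private computation,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~6, 2019.
\bibitem{MM} M.~Mirmohseni and M.~A. Maddah-Ali, ``Private function retrieval,'' arXiv:1711.04677, 2017.
\bibitem{OLRK} S.~A. Obead, H.-Y. Lin, E.~Rosnes, and J.~Kliewer, ``Private function computation for noncolluding coded databases,'' arXiv:2003.10007, 2020.
\bibitem{Karpuk} D.~Karpuk, ``Private computation of systematically encoded data with colluding servers,'' arXiv:1801.02194, 2018.
\bibitem{RK} N.~Raviv and D.~A. Karpuk, ``Private polynomial computation from Lagrange encoding,'' arXiv:1812.04142, 2018.
\bibitem{Zhu} J.~Zhu, Q.~Yan, X.~Tang, and S.~Li, ``Symmetric private polynomial computation from Lagrange encoding,'' arXiv:2010.09326, 2020.
\bibitem{BIW} O.~Barkol, Y.~Ishai, and E.~Weinreb, ``On $d$-multiplicative secret sharing,'' \emph{J. Cryptology}, vol.~23, no.~4, 2010.
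\bibitem{Fosli} I.~Fosli, Y.~Ishai, V.~I. Kolobov, and M.~Wootters, ``On the download rate of homomorphic secret sharing,'' arXiv:2111.10126, 2021.
\bibitem{BW} K.~Blackwell and M.~Wootters, ``Limitations to computing quadratic functions on Reed-Solomon encoded data,'' arXiv:2505.08000, 2025.
\bibitem{GW10} W.~T. Gowers and J.~Wolf, ``The true complexity of a system of linear equations,'' \emph{Proc. London Math. Soc.}, vol.~100, no.~1, 2010.
\bibitem{Manners} F.~Manners, ``True complexity and iterated Cauchy--Schwarz,'' arXiv:2109.05731, 2021.
\bibitem{GW11} W.~T. Gowers and J.~Wolf, ``Linear forms and higher-degree uniformity for functions on $\mathbb F_p^n$,'' \emph{Geom. Funct. Anal.}, vol.~21, no.~1, 2011.
\bibitem{Edmonds} J.~Edmonds, ``Submodular functions, matroids, and certain polyhedra,'' in \emph{Combinatorial Structures and Their Applications}. Gordon and Breach, 1970.
\bibitem{BGKL} L.~Babai, A.~G\'al, P.~G. Kimmel, and S.~V. Lokam, ``Communication complexity of simultaneous messages,'' \emph{SIAM J. Comput.}, vol.~33, no.~1, 2003.
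\bibitem{RAID} D.~A. Patterson, G.~Gibson, and R.~H. Katz, ``A case for redundant arrays of inexpensive disks (RAID),'' in \emph{Proc. ACM SIGMOD}, 1988.
\bibitem{GuW} V.~Guruswami and M.~Wootters, ``Repairing Reed-Solomon codes,'' arXiv:1509.04764, 2015.
\bibitem{TYB} I.~Tamo, M.~Ye, and A.~Barg, ``Optimal repair of Reed-Solomon codes: Achieving the cut-set bound,'' arXiv:1706.00112, 2017.
\bibitem{BNS} L.~Babai, N.~Nisan, and M.~Szegedy, ``Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs,'' \emph{J. Comput. Syst. Sci.}, vol.~45, no.~2, 1992.
\end{thebibliography}
\end{document}
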